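\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Leb}{Leb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Fully Coupled Averaging for L-S-V Maps\\ Across the Transition to Infinite Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fast-slow systems in which the fast variable is moved by a Liverani-Saussol-Vaienti (L-S-V) map, while the slow variable is driven by the fast one and selects the parameter of the map. The parameter may range over any compact subset of $(0,\infty)$, so the fast dynamics can lose and regain its absolutely continuous invariant probability measure as the slow variable moves. We prove that the averaging principle holds for all such systems. If $\eps$ is the ratio of the time scales, the error is at most of order $1/\log(1/\eps)$, and this order is optimal. When the averaged motion crosses the transition to infinite measure transversally, we find the exact error: each crossing displaces the slow variable by $\pi^2/(3\log^2\eps)$ times an explicit, non-random vector.
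\end{abstract}

\section{Introduction}

For $\omega>0$, the L-S-V map \cite{LSV} of $[0,1]$ is
\[
f_\omega(y)=\begin{cases} y\,(1+(2y)^\omega)& y\in[0,\tfrac12),\\ 2y-1& y\in[\tfrac12,1].\end{cases}
\]
The exponent $\omega$ decides how long orbits linger at the neutral fixed point $0$. For $\omega<1$, almost every orbit is equidistributed with respect to an absolutely continuous invariant probability measure $\mu_\omega$. For $\omega\ge1$ the absolutely continuous invariant measure is infinite, and the time averages of almost every orbit are described by $\mu_\omega:=\delta_0$ (see \cite{Thaler,Young}). We call $\omega=1$ the \emph{transition}.

In this paper the parameter is selected by a slow variable $x\in\R^d$, which is in turn driven by the orbit:
\begin{equation}\label{eq:system}
x_{n+1}=x_n+\eps\, b(x_n,y_n),\qquad y_{n+1}=f_{\gamma(x_n)}(y_n).
\end{equation}
Such systems are called \emph{fully coupled}. The averaging principle predicts that for times of order $1/\eps$ the slow variable follows the differential equation obtained by integrating $b(x,\cdot)$ against $\mu_{\gamma(x)}$. Because of the feedback, the fast variable is not an orbit of any fixed map or prescribed sequence of maps, and the prediction does not follow from an ergodic theorem. Indeed, almost everywhere convergence can fail for fully coupled systems \cite{BK}.

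Fully coupled averaging was established by Anosov \cite{Anosov} for fast motions with smooth invariant measures. For uniformly expanding or hyperbolic fast motions it is due to Kifer \cite{Kifer} and Dolgopyat \cite{Dolgopyat}, and very precise results are now available \cite{DSL,DSFF}. See \cite{CD} for dispersing billiards and \cite{EGK} for conditional results obtained by adding noise. For intermittent maps, the published results known to us exclude feedback. Korepanov, Kosloff and Melbourne \cite{KKM} prove averaging when the fast map depends on $\eps$ but not on $x$, and they single out the fully coupled case as a considerably harder problem. Lepp\"anen and Stenlund \cite{LS} let the parameter follow a prescribed slow curve. In both works the parameter stays below the transition. The dependence of the invariant measure on $\omega$ is studied in \cite{BT,Korepanov,BS}, and Arima \cite{Arima} has shown that the physical measure can fail to be differentiable at a transition point.

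We prove the averaging principle for \eqref{eq:system} with no restriction on the position of $\gamma$ relative to $1$. There is then no uniform rate of mixing, the mean return time of the frozen map may be infinite, and the fast variable can stay near $0$ while the slow variable moves a macroscopic distance. We also determine the effect of the transition on the slow motion. It is logarithmic in $\eps$ and, to leading order, not random. As far as we know, these results are new even when the parameter follows a prescribed curve through $1$.

The proof starts from an idea of Bose, Quas and Tanzi \cite{BQT}, who studied i.i.d.\ compositions of L-S-V maps with parameters on both sides of the transition. Distortion estimates based on the Schwarzian derivative are unavailable for $\omega>1$. They observed instead that the distortion created in one step is at most a constant times the gain in logarithmic length, so that the total distortion telescopes for any sequence of parameters. Their estimate does not apply to \eqref{eq:system} as it stands, because neighbouring points use different parameters. Moreover, near $y=0$ the slow direction may be expanded more than the fast one. We show that the telescoping survives along curves whose slope in the coordinate $\log y$ decays at the origin, and that the dynamics reproduces this decay for times of order $1/\eps$. This yields an invariant family of standard pairs in the sense of \cite{Dolgopyat}.

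A second theme of \cite{BQT}, which goes back to \cite{BBD}, is that the smallest parameters govern the escape from the origin. We use it in a pathwise form, Lemma \ref{lem:exc}(iii), to show that an orbit trapped while $\gamma>1$ is released promptly when $\gamma$ comes back to $1$.

\section{Setting and Results}

Let $0<\alpha<\beta<\infty$. Let $\gamma:\R^d\to[\alpha,\beta]$ and $b:\R^d\times[0,1]\to\R^d$ be $C^2$, and bounded together with their first and second derivatives. Enlarging the interval, we assume $\alpha\le\frac12$ and $\beta\ge2$. Fix $T>0$ and $x_0\in\R^d$, and let $y_0$ be uniformly distributed on $[0,1]$. This is the only source of randomness. We write
\[
x_\eps(t)=x_{\lfloor t/\eps\rfloor},\qquad L=\log(1/\eps),\qquad b_0(x)=b(x,0),\qquad \bar b(x)=\int b(x,y)\,d\mu_{\gamma(x)}(y).
\]
Proposition \ref{prop:bbar} shows that $\bar b$ is Lipschitz on $\R^d$ and differentiable on $\{\gamma\ne1\}$. Hence the \emph{averaged equation}
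\[
\dot{\bar x}=\bar b(\bar x),\qquad \bar x(0)=x_0
\]
has a unique solution.

Let $\nu$ be the absolutely continuous invariant measure of $f_1$, normalised so that $\nu([y,1])\sim\log(1/y)$ as $y\to0$. Put
\[
v(x)=\int\big(b(x,y)-b(x,0)\big)\,d\nu(y),\qquad B(r)=\frac r{e^r-1},\quad B(0)=1 .
\]
Note that $B(r)=B(|r|)+(-r)_+$.

Unless stated otherwise, $C$, $c$ and all implied constants depend only on $d,\alpha,\beta,T$ and the $C^2$ norms of $b$ and $\gamma$, and $\eps$ is small in terms of these data.

\paragraph{The averaging principle.}

\begin{theorem}\label{thm:avg}
For every $x_0\in\R^d$,
\[
\E\sup_{t\le T}|x_\eps(t)-\bar x(t)|\le \frac{C}{\log(1/\eps)} .
\]
Moreover, $\E\sup_{t\le T}|L(x_\eps(t)-\bar x(t))-\xi(t)|\to0$ as $\eps\to0$, where $\xi$ is the absolutely continuous solution of
\begin{equation}\label{eq:xi}
\xi(0)=0,\qquad
\dot\xi=\begin{cases}
D\bar b(\bar x)\,\xi&\text{if }\gamma(\bar x(t))\ne1,\\
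Db_0(\bar x)\,\xi+B\big(\nabla\gamma(\bar x)\cdot\xi\big)\,v(\bar x)&\text{if }\gamma(\bar x(t))=1.
\end{cases}
\end{equation}
\end{theorem}

The rate cannot be improved. For example, let $d=1$, $b(x,y)=y$, $x_0=0$ and $\gamma(0)=1$. Then $\bar x\equiv0$, while $\dot\xi=B(\gamma'(0)\xi)\int y\,d\nu>0$.

\paragraph{Crossing the transition.}
If the averaged motion spends zero time on $\{\gamma=1\}$, then $\xi\equiv0$. For transversal crossings we identify the next term.

\begin{theorem}\label{thm:cross}
Suppose that $\{t\in[0,T]:\gamma(\bar x(t))=1\}$ consists of finitely many times $t_i\in(0,T)$, and that
\[
\Gamma_i:=\nabla\gamma(\bar x(t_i))\cdot b_0(\bar x(t_i))\ne0\quad\text{for every }i.
\]
Let $\Phi(t,s)$ be the fundamental matrix of $\dot\zeta=D\bar b(\bar x(t))\zeta$. Then, for every $t\in[0,T]$ different from the $t_i$,
\[
\log^2(1/\eps)\,\big(x_\eps(t)-\bar x(t)\big)\longrightarrow
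\frac{\pi^2}{3}\sum_{t_i<t}\frac{\Phi(t,t_i)\,v(\bar x(t_i))}{|\Gamma_i|}\qquad\text{in }L^1(\PP).
\]
\end{theorem}

Upward and downward crossings contribute by the same formula. As an example, let $d=1$ and $b(x,y)=1+y$, let $\gamma$ be increasing with $\gamma(0)=1$ and $\gamma'(0)>0$, and let $x_0<0$. After the crossing, $x_\eps$ is ahead of $\bar x$ by
\[
\frac{\pi^2\int y\,d\nu+o(1)}{3\gamma'(0)\log^2\eps}.
\]

By absolute continuity, the limits in both theorems also hold in probability when $y_0$ has any absolutely continuous law.

\paragraph{The corrected equation.}
Both theorems are consequences of the following one.

\begin{theorem}\label{thm:corr}
For $t\le T$,
\[
x_\eps(t)=x_0+\int_0^t\Big[\bar b(x_\eps(s))+\frac1L B\big(L|\gamma(x_\eps(s))-1|\big)\,v(x_\eps(s))\Big]ds+\mathcal E_\eps(t),
\]
where
\[
\E\sup_{t\le T}|\mathcal E_\eps(t)|\le C\,\frac{\log^3L}{L^2}\,W_\eps+\frac C{L^4},\qquad
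W_\eps=\E\Leb\Big\{t\le T:|\gamma(x_\eps(t))-1|\le \frac{C\log L}L\Big\}.
\]
\end{theorem}

Here is a heuristic explanation of the function $B$. The invariant density of $f_\omega$ behaves like $y^{-\omega}$ at the origin, and an orbit of length $1/\eps$ does not come much closer to the origin than $\eps$. The mass that the orbit can explore is therefore about $\int_\eps^1y^{-\omega}dy=L/B(L(\omega-1))$, whichever side of $1$ the parameter is on. The constant in Theorem \ref{thm:cross} is $\int_\R B(|r|)\,dr=\pi^2/3$.

We do not consider almost sure convergence. We also do not seek optimal rates for trajectories that stay away from the transition, and the exponent $4$ above is chosen for convenience.

\section{Bound on the Distortion}

Let $n_T=\lceil T/\eps\rceil$. From now on we switch off the slow motion at time $n_T$. That is, in step $j$ of \eqref{eq:system} we replace $\eps$ by $\eps_j$, where $\eps_j=\eps$ for $j<n_T$ and $\eps_j=0$ otherwise. This does not change $x_\eps$ on $[0,T]$. We write $\ell_n=\log(n+1)$.

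\subsection{Excursions}

Let $y_0\in(0,1]$ and $y_{j+1}=f_{\gamma_j}(y_j)$, with arbitrary $\gamma_j\in[\alpha,\beta]$. Put $\tau=1+\min\{j\ge0:y_j\ge\frac12\}$. We call $y_0,\dots,y_{\tau-1}$ an \emph{excursion} of length $\tau$. Let $c_0(\omega)=1$, and let $c_n(\omega)\in(0,\frac12]$ be the preimage of $c_{n-1}(\omega)$ under the left branch of $f_\omega$, extended to $\frac12$.

\begin{lemma}\label{lem:exc}
The following hold uniformly in $\omega\in[\alpha,\beta]$ and $n\ge1$.
\begin{itemize}
\item[(i)] $c_n(\omega)\asymp n^{-1/\omega}$ and $c_n(\omega)=\frac12(\omega n)^{-1/\omega}(1+O(\ell_n/n))$.
\item[(ii)] If $\gamma_0,\dots,\gamma_{n-1}\in[\omega_-,\omega_+]$, then
\[
y_0<c_n(\omega_-)\ \Longrightarrow\ \tau>n\ \Longrightarrow\ y_0<c_n(\omega_+).
\]
In particular $\tau<\infty$, and for $j<\tau$ we have $y_j\le C(\tau-j)^{-1/\beta}$ and $|\log y_j|\le C\ell_\tau$.
\item[(iii)] $\sum_{j<\tau}y_j^{\gamma_j-\omega}\le Cy_0^{-\omega}$.
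\end{itemize}
\end{lemma}

\begin{proof}
Let $a_n=(2c_n)^{-\omega}$, so that $a_n\ge1$ for $n\ge1$. The difference $a_n-a_{n-1}=a_n(1-(1+1/a_n)^{-\omega})$ lies in $[1-2^{-\omega},\omega]$ and equals $\omega+O(1/a_n)$. This gives (i). Part (ii) holds because the left branch is increasing in $y$ and decreasing in the parameter. For (iii), if $j<\tau-1$ then
\[
y_j^{-\omega}-y_{j+1}^{-\omega}=y_j^{-\omega}\big(1-(1+(2y_j)^{\gamma_j})^{-\omega}\big)\ge c\,y_j^{\gamma_j-\omega}.
\]
Sum over $j$, and note that the term $j=\tau-1$ is at most $2^\beta$.
\end{proof}

By (iii), an excursion contains at most $Cy_0^{-\omega}$ steps with $\gamma_j\le\omega$, whatever happens at the other steps.

\subsection{Standard pairs}

Put $K_1=2\beta+2/\alpha$, $K_0=2K_1+2$ and $\sigma=\eps^{1/(2\beta)}$.

\begin{definition}
A \emph{standard curve} is a $C^2$ map $G:[0,1]\to\R^d$ with
\[
\|G\|:=\|G'\|_\infty+K_0^{-1}\|G''\|_\infty\le\sigma .
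\]
A \emph{standard density} is a probability density $\rho$ on $[0,1]$ whose logarithm is $K_0$-Lipschitz. In particular $e^{-K_0}\le\rho\le e^{K_0}$.
\end{definition}

\begin{proposition}\label{prop:std}
Start the system, at any time, from the points $(G(u),u)$ of a standard curve, and count time from there. Let $n\ge1$. Up to endpoints, the set $\{u:\tau=n\}$ is an interval which $u\mapsto z:=y_n$ maps diffeomorphically onto $[0,1]$. The inverse $V_n$ of this map satisfies
\begin{equation}\label{eq:V}
0<V_n'\le\tfrac12,\qquad |(\log V_n')'|\le K_0/2 .
\end{equation}
As a function of $z$, the point $x_n$ is a standard curve, and $x_j,y_j$ are $1$-Lipschitz for $j<n$. If $\rho$ is a standard density, then so is the normalisation of $(\rho\circ V_n)V_n'$.
\end{proposition}

We work in the coordinate $s=\log(2y)$. There the left branch of $f_\omega$ becomes $s\mapsto s+\phi(\omega s)$ for $s\le0$, where $\phi(r)=\log(1+e^r)$. We have $0<\phi''\le\phi'\le\phi$ and $|\phi'''|\le\phi'$. The next lemma is an infinitesimal form of the telescoping estimate in \cite[Section 3]{BQT}, in which the parameter may depend on the point.

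\begin{lemma}\label{lem:tel}
For $0\le j<k$, let $g_j(s)=s+\phi(U_j(s))$ on $(-\infty,0]$, where $U_j(0)=0$, $\alpha/2\le U_j'\le2\beta$ and $|U_j''|\le1$. Each $g_j$ is a diffeomorphism onto $(-\infty,\log2]$. For $s\le\log2$ put $s_k=s$, $s_j=g_j^{-1}(s_{j+1})$ and $\lambda_j=ds_j/ds$. Then
\[
0<\lambda_j\le1,\qquad \sum_{j<k}\phi'(U_j(s_j))\lambda_j\le\frac2\alpha,\qquad |(\log\lambda_j)'|\le K_1 .
\]
\end{lemma}

\begin{proof}
We have $g_j'=1+\phi'(U_j)U_j'>1$ and
\[
\lambda_{j+1}-\lambda_j=(g_j'(s_j)-1)\lambda_j\ge\tfrac\alpha2\phi'(U_j(s_j))\lambda_j .
\]
Since $\lambda_k=1$, the first two claims follow. Next, $|g_j''|\le\phi'(U_j)(U_j'^2+1)\le K_1(g_j'-1)$. Therefore
\[
|(\log\lambda_j)'|=\Big|\sum_{i=j}^{k-1}\frac{g_i''(s_i)}{g_i'(s_i)}\lambda_i\Big|\le K_1\sum_{i=j}^{k-1}(\lambda_{i+1}-\lambda_i)\le K_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:std}]
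Let $G_0(s)=G(e^s/2)$. We show by induction that the points which take the left branch in their first $j$ steps form, at time $j$, the graph of a $C^2$ function $G_j$ over $(-\infty,\log2]$, and that
\begin{equation}\label{eq:hyp}
|G_j'(s)|+|G_j''(s)|\le\sigma^{1/2}e^{s/3}.
\end{equation}
For $j=0$ the left side is at most $C\sigma e^s$, so \eqref{eq:hyp} holds.

Assume the claim for all $j<k$. On the graph of $G_j$ the left branch acts as $g_j(s)=s+\phi(U_j(s))$, with $U_j(s)=s\,\gamma(G_j(s))$. Since $|s|e^{s/3}$ is bounded for $s\le0$,
\begin{equation}\label{eq:U}
U_j'=\gamma\circ G_j+O(\sigma^{1/2}),\qquad U_j''=O(\sigma^{1/2}).
\end{equation}
So Lemma \ref{lem:tel} applies, and $G_k$ is well defined and $C^2$.

Regard $y_j=e^{s_j}/2$ and $x_j=G_j(s_j)$ as functions of $s=s_k$. By the lemma, $|y_j'|+|y_j''|\le Cy_j$. By \eqref{eq:hyp}, $|x_j'|\le1$ for $j<k$. Put $a_j=|x_j'|+|x_j''|$. Differentiating $x_{j+1}=x_j+\eps_jb(x_j,y_j)$ twice gives
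\[
a_{j+1}\le(1+C\eps_j)a_j+C\eps_jy_j,\qquad a_0\le C\sigma y_0 .
\]
Since $\sum\eps_j\le T+1$, it follows that $a_k\le C\sigma y_0+C\sum_{j<k}\eps_jy_j$.

We have $y_j\le e^s/2$, and $y_j\le c_{k-j}(\beta)\le C(k-j)^{-1/\beta}$. At most $n_T$ of the $\eps_j$ are non-zero, so
\[
\sum_{j<k}\eps_jy_j\le C\min(e^s,\eps^{1/\beta})=C\min(e^s,\sigma^2).
\]
Hence
\begin{equation}\label{eq:ak}
a_k\le C\min\big(e^s,\ \sigma(k+1)^{-1/\beta}+\sigma^2\big)\le C\sigma^{2/3}e^{s/3},
\end{equation}
with $C$ independent of $k$. For small $\eps$ this proves \eqref{eq:hyp} for $j=k$.

The points with $\tau=n$ are those which at time $k=n-1$ lie on the part of $G_k$ over $[\frac12,1]$. There $y_k=(1+z)/2$, $s=\log(1+z)$ and $V_n(z)=y_0$. Thus
\begin{equation}\label{eq:Vformula}
V_n'=\frac{y_0\lambda_0}{1+z}\le\frac12,\qquad \partial_z\log V_n'=\frac{\lambda_0-1+\partial_s\log\lambda_0}{1+z}.
\end{equation}
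This gives \eqref{eq:V}, and \eqref{eq:V} implies the claim about densities. The Lipschitz bounds follow from $\lambda_j\le1$ and \eqref{eq:hyp}.

It remains to show that $\tilde G(z)=x_n$ is standard. By \eqref{eq:ak}, $\|\tilde G\|\le C(\sigma n^{-1/\beta}+\sigma^2)$. This is at most $\sigma$ once $n$ exceeds a constant $n_0$. For $n\le n_0$, write $\tilde G=G\circ V_n+\sum_{j<n}\eps_jb(x_j,y_j)$. The sum has norm at most $Cn_0\eps\le\sigma/4$, and by \eqref{eq:V}
\[
\|G\circ V_n\|\le\tfrac12\|G'\|_\infty+K_0^{-1}\big(\tfrac14\|G''\|_\infty+\tfrac{K_0}4\|G'\|_\infty\big)\le\tfrac34\sigma.\qedhere
\]
\end{proof}

By \eqref{eq:V} and Lemma \ref{lem:exc},
\begin{equation}\label{eq:tail}
\sum_{i>n}\|V_i'\|_\infty\le C\Leb(\tau>n)\le Cn^{-1/\beta},\qquad\text{and hence}\qquad \sum_n\ell_n^2\|V_n'\|_\infty\le C .
\end{equation}

\subsection{Comparison with a frozen map}

The proposition applies in particular to a single map $f_\omega$, by taking $b=0$ and $\gamma\equiv\omega$. We denote the inverse branches in this case by $V_{n,\omega}$. They satisfy \eqref{eq:tail} with $n^{-1/\omega}$ in place of $n^{-1/\beta}$. The transfer operator of the induced map $u\mapsto f_\omega^{\tau(u)}(u)$ is
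\[
\LL_\omega\psi=\sum_{n\ge1}(\psi\circ V_{n,\omega})V_{n,\omega}' .
\]

\begin{lemma}\label{lem:comp}
Fix $n\ge1$ and $z\in[0,1]$. Let $(y_j)_{j<n}$ be the excursion of the coupled system which starts at the point of $G$ over $V_n(z)$. Let $(\bar y_j)_{j<n}$ be the excursion of $f_\omega$ which starts at $V_{n,\omega}(z)$. Put $\Delta=|\gamma(G(0))-\omega|+\eps n+\sigma^{1/2}$. Then
\[
|\log y_j-\log\bar y_j|\le C\Delta\ell_n,\qquad |\log V_n'(z)-\log V_{n,\omega}'(z)|\le C\Delta\ell_n^2 .
\]
For the frozen maps, with $z$ fixed, we have
\[
|\partial_\omega\log\bar y_j|\le C\ell_n,\qquad |\partial_\omega\log\bar\lambda_j|+|\partial_\omega\log V_{n,\omega}'|\le C\ell_n^2,
\]
where bars denote the quantities associated with $f_\omega$.
\end{lemma}

\begin{proof}
Write $\gamma_j=\gamma(x_j)$. Then $|\gamma_j-\omega|\le C\Delta$, and $|U_j'(s_j)-\omega|\le C\Delta$ by \eqref{eq:U}. Since $|s_j|,|\bar s_j|\le C\ell_n$, we have $|\gamma_js_j-\omega s_j|\le C_1\Delta\ell_n$ for some constant $C_1$.

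Suppose that $s_j-\bar s_j>C_1\Delta\ell_n/\alpha$ for some $j<n-1$. Then $\gamma_js_j>\omega\bar s_j$, and so $s_{j+1}-\bar s_{j+1}>s_j-\bar s_j$. Iterating, we contradict $s_{n-1}=\bar s_{n-1}$. The opposite sign is excluded in the same way. This proves the first bound.

Using $0<\phi''\le\phi'\le\phi$ we then obtain
\begin{align*}
|\log g_j'(s_j)-\log\bar g'(\bar s_j)|&\le C\Delta\ell_n\big(\phi(\gamma_js_j)+\phi(\omega\bar s_j)\big)\\
&=C\Delta\ell_n\big((s_{j+1}-s_j)+(\bar s_{j+1}-\bar s_j)\big).
\end{align*}
Summing, $|\log\lambda_j-\log\bar\lambda_j|\le C\Delta\ell_n^2$, and the second bound follows from \eqref{eq:Vformula}. For two frozen maps $f_\omega$ and $f_{\omega'}$, the same proof works with $\Delta=|\omega-\omega'|$.
\end{proof}

\begin{corollary}\label{cor:onestep}
For every standard curve $G$ and standard density $\rho$,
\[
\Big\|\sum_n(\rho\circ V_n)V_n'-\LL_\omega\rho\Big\|_\infty\le C\big(|\gamma(G(0))-\omega|+\sigma^{1/2}\big).
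\]
\end{corollary}

\begin{proof}
By the lemma, the $n$th terms of the two sums differ by at most $C\Delta\ell_n^2(V_n'+V_{n,\omega}')$. For $n\le\eps^{-1/2}$ we have $\eps n\le\sigma^{1/2}$, and we sum these bounds using \eqref{eq:tail}. Again by \eqref{eq:tail}, the terms with $n>\eps^{-1/2}$ contribute $O(\sigma)$.
\end{proof}

\section{Estimates on the Return Times of the Frozen Maps}

By \eqref{eq:V}, $\LL_\omega$ maps the cone of positive functions with $a$-Lipschitz logarithm into the corresponding cone with constant $(a+K_0)/2$. Take $a=2K_0$. The usual contraction argument in the Hilbert metric \cite{Liverani} gives an invariant standard density $h_\omega$ and a constant $\theta<1$, independent of $\omega$, such that
\begin{equation}\label{eq:gap}
\Big\|\LL_\omega^k\psi-h_\omega\int\psi\Big\|_\infty\le C\theta^k(\|\psi\|_\infty+\Lip\psi).
\end{equation}
Also $\|\LL_\omega^k\psi\|_\infty\le e^{K_0}\|\psi\|_\infty$, since $\LL_\omega^k1$ is standard.

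Estimates like the next one are known \cite{Korepanov,BS}. We give the proof because we need uniformity across the transition.

\begin{lemma}\label{lem:h}
For $\omega,\omega'\in[\alpha,\beta]$ we have $\|h_\omega-h_{\omega'}\|_\infty\le C|\omega-\omega'|$.
\end{lemma}

\begin{proof}
For the frozen map,
\[
\partial_s\log\bar\lambda_0=-\sum_iQ(\bar s_i,\omega)\bar\lambda_i,\qquad Q(s,\omega)=\frac{\omega^2\phi''(\omega s)}{1+\omega\phi'(\omega s)}.
\]
Here $|Q|+|\partial_sQ|\le C\phi'(\omega s)$ and $|\partial_\omega Q|\le C(1+|s|)\phi'(\omega s)$. Differentiate the sum once more, and apply Lemmas \ref{lem:tel} and \ref{lem:comp}. With \eqref{eq:Vformula} this gives
\[
|\partial_z^2\log V_{n,\omega}'|\le C,\qquad|\partial_\omega\partial_z\log V_{n,\omega}'|\le C\ell_n^2 .
\]

The first bound implies $|(\LL_\omega\psi)''|\le\frac14\LL_\omega|\psi''|+C\LL_\omega(|\psi|+|\psi'|)$. By induction $|(\LL_\omega^k1)''|\le C\LL_\omega^k1$, so the functions $\LL_\omega^k1$ are uniformly bounded in $C^2$.

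The second bound and Lemma \ref{lem:comp} give
\[
\big\|\partial_\omega\big((\psi\circ V_{n,\omega})V_{n,\omega}'\big)\big\|_{C^1}\le C\ell_n^2\|V_{n,\omega}'\|_\infty\|\psi\|_{C^2}.
\]
By \eqref{eq:tail}, $\|(\LL_\omega-\LL_{\omega'})\psi\|_{C^1}\le C|\omega-\omega'|\,\|\psi\|_{C^2}$. The function $(\LL_\omega-\LL_{\omega'})\psi$ has zero integral. Now apply \eqref{eq:gap} to each term of
\[
\LL_\omega^k1-\LL_{\omega'}^k1=\sum_{i<k}\LL_\omega^{k-1-i}(\LL_\omega-\LL_{\omega'})\LL_{\omega'}^i1
\]
and let $k\to\infty$.
\end{proof}

\subsection{The averaged vector field}

The tails and the truncated means of the length of an excursion are
\[
p_n(\omega)=\int_0^{c_n(\omega)}h_\omega,\qquad Z_M(\omega)=\sum_{0\le n<M}p_n(\omega),\qquad Z(\omega)=Z_\infty(\omega).
\]
We have $p_n(\omega)\asymp n^{-1/\omega}$ for $n\ge1$, so $1/Z(\omega)=0$ for $\omega\ge1$.

Let $\kappa(\omega)=\frac12h_\omega(0)\omega^{-1/\omega}$, which is Lipschitz by Lemma \ref{lem:h}, and put $\kappa=\kappa(1)$. For $\omega\le\frac54$, Lemma \ref{lem:exc}(i) gives $p_n(\omega)=\kappa(\omega)n^{-1/\omega}(1+O(n^{-1/2}))$. Therefore
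\begin{equation}\label{eq:ZM}
Z_M(\omega)=\kappa(\omega)\int_1^Mt^{-1/\omega}dt+O(1)\qquad(\omega\le\tfrac54),
\end{equation}
where $M=\infty$ is allowed if $\omega<1$.

Since $c_n(\omega)=V_{n,\omega}(0)$, Lemma \ref{lem:comp} gives $|\partial_\omega\log c_n|\le C\ell_n$. Together with Lemma \ref{lem:h}, this shows that for any standard density $\rho$,
\begin{equation}\label{eq:loglip}
\omega\mapsto\log\int_0^{c_n(\omega)}\rho\quad\text{and}\quad\omega\mapsto\log p_n(\omega)\quad\text{are $C\ell_n$-Lipschitz.}
\end{equation}

Let $\hat b(x,y)=b(x,y)-b_0(x)$, so that $|\hat b|+|\partial_x\hat b|\le Cy$. With $\bar y_j=\bar y_j(z)$ as in Lemma \ref{lem:comp}, define
\[
\Lambda_n(x,\omega)\psi=\int_0^1\Big(\sum_{j<n}\hat b(x,\bar y_j)\Big)\,\psi(V_{n,\omega}(z))V_{n,\omega}'(z)\,dz .
\]
We have $\bar y_j\le C(n-j)^{-1/\omega}$. By Lemma \ref{lem:comp}, the quantity
\begin{equation}\label{eq:Lam}
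C\ell_n^2\,\|V_{n,\omega}'\|_\infty\sum_{i=1}^ni^{-1/\omega}
\end{equation}
bounds the norm of $\Lambda_n(x,\omega)$ on $C[0,1]$. For each standard $\rho$, it also bounds the derivatives of $\Lambda_n(x,\omega)\rho$ in $x$ and $\omega$.

For $\omega\le\frac54$ the sum in \eqref{eq:Lam} is $O(n^{1/5})$, while $\sum_{i>n}\|V_{i,\omega}'\|_\infty=O(n^{-4/5})$. Using Lemma \ref{lem:h}, we conclude that
\[
N(x,\omega):=\sum_{n\ge1}\Lambda_n(x,\omega)h_\omega
\]
is bounded and Lipschitz on $\R^d\times[\alpha,\frac54]$. On this set, the terms of the series beyond the $n$th sum to $O(n^{-1/2})$.

\begin{proposition}\label{prop:bbar}
The fields $\bar b$ and $v$ are bounded and Lipschitz, $\bar b$ is differentiable on $\{\gamma\ne1\}$, and
\begin{equation}\label{eq:bbar}
\bar b=b_0+(1-\gamma)_+\,v+O\big((1-\gamma)_+^2\big).
\end{equation}
\end{proposition}

\begin{proof}
The measure $\hat\mu_\omega=\sum_{j\ge0}(f_\omega^j)_*(1_{\{\tau>j\}}h_\omega\,du)$ is absolutely continuous and $f_\omega$-invariant. It satisfies $\hat\mu_\omega([c_n,1])=Z_n(\omega)$ and, for $\omega\le\frac54$, $\int\hat b(x,\cdot)\,d\hat\mu_\omega=N(x,\omega)$. Hence $\mu_\omega=\hat\mu_\omega/Z(\omega)$ for $\omega<1$. By \eqref{eq:ZM}, $Z_n(1)\sim\kappa\log n\sim\kappa\log(1/c_n(1))$, so $\nu=\hat\mu_1/\kappa$. Thus
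\begin{equation}\label{eq:NZ}
v(x)=\frac{N(x,1)}\kappa,\qquad\bar b(x)=b_0(x)+\frac{N(x,\min(\gamma(x),1))}{Z(\gamma(x))}.
\end{equation}

Let $\omega<1$. Then $Z(\omega)\ge c/(1-\omega)$. By \eqref{eq:loglip}, the local Lipschitz constant of $Z$ at $\omega$ is at most $C\sum\ell_nn^{-1/\omega}\le C(1-\omega)^{-2}$. So $1/Z$ is Lipschitz on $[\alpha,\beta]$, and $\bar b$ is Lipschitz. Also \eqref{eq:ZM} gives $Z(\omega)=\kappa/(1-\omega)+O(1)$, so
\begin{equation}\label{eq:Zinv}
1/Z(\omega)=(1-\omega)_+/\kappa+O\big((1-\omega)_+^2\big).
\end{equation}
This proves \eqref{eq:bbar}.

On $\{\gamma>1\}$ we have $\bar b=b_0$. On $\{\gamma<1\}$ we use the linear response theorem \cite{Korepanov,BT}: for $\psi\in C^1[0,1]$, the function $\omega\mapsto\int\psi\,d\mu_\omega$ is differentiable on $(0,1)$. It shows that $(x,\omega)\mapsto\int b(x,\cdot)\,d\mu_\omega$ has a partial derivative in $\omega$ and jointly continuous partial derivatives in $x$. Such a function is differentiable.
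\end{proof}

\subsection{The truncated vector field}

Let $A=8\beta+10$ and $A'=4A+16$. We fix the scales
\[
n_1=\lceil L^{4\beta}\rceil,\qquad M=\lceil\eps^{-1}L^{-A}\rceil,\qquad\delta=A'\,\frac{\log L}L .
\]
Note that $\eps^\delta=L^{-A'}$ and $\eps^{-1/2}\le M\le\eps^{-1}$. Define
\[
N_*(x)=\sum_{n\le n_1}\Lambda_n(x,\gamma(x))h_{\gamma(x)},\qquad w(x)=\frac1{Z_M(\gamma(x))},\qquad q=N_*w .
\]
By \eqref{eq:Lam}, \eqref{eq:tail} and Lemma \ref{lem:h}, $\|N_*\|_\infty+\Lip N_*\le Cn_1$. Also $0<w\le1$, and $\Lip w\le CL$ by \eqref{eq:loglip}.

\begin{lemma}\label{lem:window}
\begin{itemize}
\item[(i)] On $\{|\gamma-1|\le2\delta\}$ we have $w\le C\delta\min(1,\eps^{\gamma-1})$.
\item[(ii)] On $\{\gamma\ge1+\delta\}$ we have $w+|q|\le CL^{-4}$. On $\{\gamma\le1+\delta\}$ we have $|q|\le Cw$.
\item[(iii)] On all of $\R^d$,
\[
b_0+q=\bar b+\frac1LB(L|\gamma-1|)\,v+O\Big(\frac{\log^3L}{L^2}1_{\{|\gamma-1|\le\delta\}}+L^{-4}\Big).
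\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $\omega=\gamma(x)$ and $r=L(\omega-1)$.

Suppose that $|\omega-1|\le2\delta$, so $|r|\le C\log L$. The integral in \eqref{eq:ZM} equals $(\log M)/B(r')$, where $r'=(1-1/\omega)\log M$. We have $\log M=L(1+O(\delta))$, and hence $r'=r+O(\log^2L/L)$. Since $|(\log B)'|\le1$ and $B(r)\le(1+|r|)\min(1,e^{-r})$, we obtain
\begin{equation}\label{eq:w}
w=\frac{B(r)}{\kappa L}\Big(1+O\Big(\frac{\log^2L}L\Big)\Big),
\end{equation}
and (i) follows.

If $\omega\ge1+\delta$, then $Z_M\ge cM^{1-1/\omega}\ge cM^{\delta/2}\ge cL^{A'/4}$. Together with $|N_*|\le Cn_1$, this gives the first half of (ii). If $\omega\le1+\delta$, then $N_*=N(x,\omega)+O(n_1^{-1/2})=N(x,\omega)+O(L^{-4})$, which gives the second half.

For (iii), note that $B(|r|)=O(L^{-4})$ when $|\omega-1|\ge\delta$. So the case $\omega>1+\delta$ follows from (ii). For $\omega\le1+\delta$, \eqref{eq:NZ} gives
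\[
b_0+q-\bar b=N(x,\omega)\big(w-1/Z(\omega)\big)+O(L^{-4}).
\]
If $\omega<1-\delta$, then
\[
0\le w-1/Z\le(Z-Z_M)/Z\le CM^{1-1/\omega}\le CM^{-\delta}\le CL^{-4}.
\]
If $|\omega-1|\le\delta$, then \eqref{eq:Zinv} and \eqref{eq:w} give
\[
w-\frac1Z=\frac{B(r)-(-r)_+}{\kappa L}+O\Big(\frac{\log^3L}{L^2}\Big)=\frac{B(|r|)}{\kappa L}+O\Big(\frac{\log^3L}{L^2}\Big),
\]
while $N(x,\omega)=\kappa v(x)+O(\delta)$.
\end{proof}

\section{Laws of Large Numbers Along the Excursions}

We cut the orbit of the coupled system into consecutive excursions of lengths $\tau_0,\tau_1,\dots$. The $k$th excursion starts at time $S_k=\tau_0+\dots+\tau_{k-1}$ from the point $u_k=y_{S_k}$. Let $\F_k$ be the $\sigma$-algebra generated by $\tau_0,\dots,\tau_{k-1}$.

The initial distribution is given by a constant curve and a constant density. So by Proposition \ref{prop:std}, conditionally on $\F_k$, the point $u_k$ has a standard density $\rho_k$, and $x_{S_k}=G^{(k)}(u_k)$ for a standard curve $G^{(k)}$. Put $X_k=G^{(k)}(0)$, which is $\F_k$-measurable. Then
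\begin{equation}\label{eq:near}
|x_j-X_k|\le\sigma+C\min\big(\eps(j-S_k),1\big)\qquad(j\ge S_k).
\end{equation}
Since $\PP(\tau_k>n\mid\F_k)\le Cn^{-1/\beta}$, it follows that
\begin{equation}\label{eq:move}
\E\big[\,|X_{k+1}-X_k|\ \big|\ \F_k\big]\le C\sigma .
\end{equation}

In this section $m=\lceil L\rceil$, and $\eta>0$ is a constant which may decrease from line to line.

\begin{lemma}\label{lem:mix}
Let $(\Lambda_x)_{x\in\R^d}$ be linear maps on $C[0,1]$, with values in $\R$ or $\R^d$. Suppose that $|\Lambda_x\psi|\le P\|\psi\|_\infty$, and that $x\mapsto\Lambda_x\rho$ is $P$-Lipschitz for every standard density $\rho$. Then, for $k\ge m$,
\[
\big|\E[\Lambda_{X_k}(\rho_k-h_{\gamma(X_k)})\mid\F_{k-m}]\big|\le CP\eps^\eta .
\]
\end{lemma}

\begin{proof}
Put $i=k-m$ and $\omega=\gamma(X_i)$. For $j\ge i$ let $e_j=\E[\rho_{j+1}\mid\F_j]-\LL_\omega\rho_j$. We have $\E[\rho_{j+1}\mid\F_j]=\sum_n(\rho_j\circ V_n)V_n'$, where the $V_n$ are the branches associated with $G^{(j)}$. So Corollary \ref{cor:onestep} gives $\|e_j\|_\infty\le C(|X_j-X_i|+\sigma^{1/2})$. Now
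\[
\E[\rho_k\mid\F_i]=\LL_\omega^m\rho_i+\sum_{j=i}^{k-1}\LL_\omega^{k-1-j}\E[e_j\mid\F_i].
\]
By \eqref{eq:gap} and \eqref{eq:move},
\[
\|\E[\rho_k\mid\F_i]-h_\omega\|_\infty\le C\theta^m+Cm^2\sigma^{1/2}\le C\eps^\eta .
\]
Finally, by Lemma \ref{lem:h}, $\Lambda_{X_k}(\rho_k-h_{\gamma(X_k)})$ differs from $\Lambda_{X_i}(\rho_k-h_\omega)$ by at most $CP|X_k-X_i|$. By \eqref{eq:move}, this has conditional mean $O(Pm\sigma)$.
\end{proof}

The next lemma is a simple case of McLeish's mixingale inequality \cite{McLeish}.

\begin{lemma}\label{lem:max}
Let $D_k$, $0\le k<n_T$, be random vectors with $\|D_k\|_2\le\Theta$. Suppose that for $k\ge m$,
\[
\|D_k-\E[D_k\mid\F_{k+m}]\|_1+\|\E[D_k\mid\F_{k-m}]\|_1\le\Theta' .
\]
Then
\[
\E\max_{l\le n_T}\Big|\eps\sum_{k<l}D_k\Big|\le C\big(L\sqrt\eps\,\Theta+\Theta'\big).
\]
\end{lemma}

\begin{proof}
The first $m$ terms contribute at most $\eps m\Theta$. For $k\ge m$, up to an error $\Theta'$ in $L^1$, the variable $D_k$ is the sum over $-m<i\le m$ of
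\[
\E[D_k\mid\F_{k+i}]-\E[D_k\mid\F_{k+i-1}].
\]
For each $i$ these form a martingale difference sequence in $k$, with $L^2$ norms at most $\Theta$. Apply Doob's inequality to each of the $2m$ martingales.
\end{proof}

We apply these lemmas twice. The first application replaces the forcing by a sum over excursions.

\begin{proposition}\label{prop:force}
\[
\E\max_{n\le n_T}\Big|\eps\sum_{j<n}\hat b(x_j,y_j)-\eps\sum_{k:\,S_k<n}N_*(X_k)\Big|\le CL^{-4}.
\]
\end{proposition}

\begin{proof}
Let $\Psi_k=1_{\{\tau_k\le n_1\}}\sum_{S_k\le j<S_{k+1}}\hat b(x_j,y_j)$. By Lemma \ref{lem:exc}(ii), the sum of $y_j$ over any $l$ times of one excursion is at most $Cl^{1-1/\beta}$. So an excursion with $\tau_k>n_1$ contributes at most $C\tau_kn_1^{-1/\beta}\le C\tau_kL^{-4}$ to $\sum|\hat b(x_j,y_j)|$. An excursion which is unfinished at time $n$ contributes at most $Cn_T^{1-1/\beta}$ before that time. Hence, for all $n\le n_T$,
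\[
\Big|\eps\sum_{j<n}\hat b(x_j,y_j)-\eps\sum_{k:\,S_k<n}\Psi_k\Big|\le CL^{-4}.
\]

We now apply Lemma \ref{lem:max} to $D_k=\Psi_k-N_*(X_k)$, with $\Theta=Cn_1$. On an atom of $\F_{k+1}$, the variable $\Psi_k$ is a $Cn_1$-Lipschitz function of $u_{k+1}$, by Proposition \ref{prop:std}. On an atom of $\F_{k+m}$, the point $u_{k+1}$ varies by at most $2^{1-m}$. So $|D_k-\E[D_k\mid\F_{k+m}]|\le C\eps^\eta$.

Put $\Lambda_x=\sum_{n\le n_1}\Lambda_n(x,\gamma(x))$. Use \eqref{eq:near}, and Lemma \ref{lem:comp} with $\omega=\gamma(X_k)$ and $n\le n_1$, so that $\Delta\le2\sigma^{1/2}$. This gives
\[
\E[\Psi_k\mid\F_k]=\Lambda_{X_k}\rho_k+O(\eps^\eta).
\]
We have $N_*(x)=\Lambda_xh_{\gamma(x)}$, and Lemma \ref{lem:mix} applies with $P=Cn_1$ by \eqref{eq:Lam} and \eqref{eq:tail}. Hence $|\E[D_k\mid\F_{k-m}]|\le C\eps^\eta$, and we may take $\Theta'=C\eps^\eta$.
\end{proof}

The second application turns sums over excursions back into sums over time. Call a time $j\in[S_k,S_{k+1})$ \emph{early} if $j-S_k<M$, and \emph{late} otherwise.

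\begin{proposition}\label{prop:clock}
Let $\chi$ be a function on $\R^d$, with values in $\R$ or $\R^d$, such that $\|\chi\|_\infty+\Lip\chi\le Cn_1$. Then
\[
\E\max_{n\le n_T}\Big|\eps\sum_{k:\,S_k<n}\chi(X_k)-\eps\sum_{j<n,\ j\text{ early}}\chi(x_j)w(x_j)\Big|\le CL^{-4}.
\]
\end{proposition}

\begin{proof}
Let $D_k=\chi(X_k)\big(w(X_k)\min(\tau_k,M)-1\big)$, which is $\F_{k+1}$-measurable. By \eqref{eq:near}, during the $M$ steps following $S_k$ the parameter stays within $CL^{-A}$ of $\gamma(X_k)$. So Lemma \ref{lem:exc}(ii) and \eqref{eq:loglip} give
\[
\E[\min(\tau_k,M)\mid\F_k]=\sum_{n<M}\PP(\tau_k>n\mid\F_k)=\big(1+O(L^{1-A})\big)\sum_{n<M}\int_0^{c_n(\gamma(X_k))}\rho_k .
\]
The right side is $O(1/w(X_k))$. Since $w\min(\tau_k,M)\le M$, we get $\|D_k\|_2\le Cn_1\sqrt M$.

Now put
\[
\Lambda_x\psi=\chi(x)w(x)\sum_{n<M}\int_0^{c_n(\gamma(x))}\psi .
\]
Then $\Lambda_xh_{\gamma(x)}=\chi(x)$, and Lemma \ref{lem:mix} applies with $P=Cn_1L$ by \eqref{eq:loglip}. Hence $|\E[D_k\mid\F_{k-m}]|\le Cn_1L^{1-A}$. Lemma \ref{lem:max} gives
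\[
\E\max_{l\le n_T}\Big|\eps\sum_{k<l}D_k\Big|\le Cn_1\big(L\sqrt{\eps M}+L^{1-A}\big)\le CL^{4\beta+1-A/2}=CL^{-4}.
\]

The $k$th excursion has $\min(\tau_k,M)$ early times. At each of them, $(\chi w)(x_j)=(\chi w)(X_k)+O(n_1L^{1-A})$ by \eqref{eq:near}. The last excursion that starts before $n$ has at most $M$ early times beyond $n$. Hence
\[
\eps\sum_{k:\,S_k<n}(\chi w)(X_k)\min(\tau_k,M)=\eps\sum_{j<n,\ j\text{ early}}(\chi w)(x_j)+O(n_1L^{1-A}),
\]
and the proposition follows.
\end{proof}

\section{Passage Through the Transition}

\subsection{Outline of the proofs}

Propositions \ref{prop:force} and \ref{prop:clock} show that the slow variable moves with velocity $b_0+q$, except that $q$ is not counted at late times. Late times can fill a positive proportion of $[0,n_T)$, so they cannot simply be discarded.

\emph{Step 1.} We show that late times are negligible once they are weighted by $|q|$. This proves Theorem \ref{thm:corr}.

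\emph{Step 2.} We deduce Theorem \ref{thm:avg} by Gronwall's inequality.

\emph{Step 3.} We evaluate the correction at a transversal crossing and prove Theorem \ref{thm:cross}.

\subsection{Step 1}

Let $W=\eps\,\E\#\{j<n_T:|\gamma(x_j)-1|\le2\delta\}$. We first count the excursions which start near or above the transition.

\begin{lemma}\label{lem:count}
$\eps\,\E\#\{k:S_k<n_T,\ \gamma(X_k)\ge1-\delta\}\le C\delta W+CL^{-4}$.
\end{lemma}

\begin{proof}
Choose $\chi:\R^d\to[0,1]$ equal to $1$ on $\{\gamma\ge1-\delta\}$ and to $0$ on $\{\gamma\le1-2\delta\}$, with $\Lip\chi\le C/\delta$. By Proposition \ref{prop:clock}, the left side is at most $\eps\,\E\sum_{j<n_T}(\chi w)(x_j)+CL^{-4}$. By Lemma \ref{lem:window}, $\chi w\le C\delta1_{\{|\gamma-1|\le2\delta\}}+CL^{-4}$.
\end{proof}

\begin{proposition}\label{prop:late}
\[
\eps\,\E\sum_{j<n_T,\ j\text{ late}}|q(x_j)|\le C\,\frac{\log^3L}{L^2}\,W+CL^{-4}.
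\]
\end{proposition}

\begin{proof}
We first exclude two unlikely events. Since $\rho_k\le e^{K_0}$, the probability that $u_k<\eps L^{-4}$ for some $k<n_T$ is $O(L^{-4})$. Next, if $\gamma(X_k)\le1-\delta$, then the parameter stays below $1-\delta/2$ during the following $M$ steps. By Lemma \ref{lem:exc},
\[
\PP(\tau_k>M\mid\F_k)\le CM^{-1-\delta/2}\le C\eps L^{A-A'/4}=C\eps L^{-4}.
\]
So the probability that some $k<n_T$ has $\gamma(X_k)\le1-\delta$ and $\tau_k>M$ is also $O(L^{-4})$. As $q$ is bounded, these two events contribute $O(L^{-4})$, and we work on their complement.

Call an excursion \emph{long} if it contains a late time $j<n_T$. Each long excursion has $M$ early times before $n_T$, so there are at most $CL^A$ of them. Each of them satisfies
\[
S_k<n_T,\qquad u_k\ge\eps L^{-4},\qquad\gamma(X_k)>1-\delta .
\]
We divide the late times $j<n_T$ into three classes according to $\gamma_j=\gamma(x_j)$.

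\emph{Times with $\gamma_j\ge1+\delta$.} These contribute $O(L^{-4})$, by Lemma \ref{lem:window}(ii).

\emph{Times with $\gamma_j\le1-\delta$.} By Lemma \ref{lem:exc}(iii) with $\omega=1-\delta$, the number of such times in one long excursion is at most
\[
Cu_k^{-(1-\delta)}\le C\eps^{\delta-1}L^4=C\eps^{-1}L^{4-A'}.
\]
Their total contribution is $O(L^{A+4-A'})=O(L^{-4})$.

\emph{Times with $|\gamma_j-1|<\delta$.} In a long excursion we have $y_j\ge u_k\ge\eps L^{-4}$. Since $L^{-4\delta}\ge\frac12$, it follows that $\min(1,\eps^{\gamma_j-1})\le2y_j^{\gamma_j-1}$. By Lemma \ref{lem:window}, $|q(x_j)|\le C\delta\,y_j^{\gamma_j-1}$. Now Lemma \ref{lem:exc}(iii) with $\omega=1$ shows that these times in the $k$th excursion contribute at most $C\eps\delta/u_k$.

The long excursions with $u_k>\eps L^{A+4}$ therefore contribute $O(L^{-4})$ in total. The remaining ones contribute at most
\[
C\eps\delta\sum_k1_{\{S_k<n_T,\ \gamma(X_k)\ge1-\delta\}}\cdot u_k^{-1}1_{\{\eps L^{-4}\le u_k\le\eps L^{A+4}\}}.
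\]
The first indicator is $\F_k$-measurable. Since $\rho_k\le e^{K_0}$, the conditional mean of the factor after it is at most $C\log L$. By Lemma \ref{lem:count}, the expectation of the whole expression is at most
\[
C\delta\log L\,(\delta W+L^{-4})\le C\,\frac{\log^3L}{L^2}\,W+CL^{-4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
For $n\le n_T$ we have $x_n=x_0+\eps\sum_{j<n}\big(b_0(x_j)+\hat b(x_j,y_j)\big)$. Apply Proposition \ref{prop:force}, then Proposition \ref{prop:clock} with $\chi=N_*$, and then Proposition \ref{prop:late}. This gives
\[
\E\max_{n\le n_T}\Big|x_n-x_0-\eps\sum_{j<n}(b_0+q)(x_j)\Big|\le C\,\frac{\log^3L}{L^2}\,W+CL^{-4}.
\]
Now substitute the expression for $b_0+q$ from Lemma \ref{lem:window}(iii). Replacing the sums by integrals costs $O(\eps)$, and $W\le W_\eps+\eps$.
\end{proof}

\subsection{Step 2}

\begin{proof}[Proof of Theorem \ref{thm:avg}]
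Let $\xi_\eps=L(x_\eps-\bar x)$. By Theorem \ref{thm:corr},
\[
\xi_\eps(t)=\int_0^tH_\eps(s,\xi_\eps(s))\,ds+L\mathcal E_\eps(t),\qquad L\,\E\sup_{t\le T}|\mathcal E_\eps(t)|\le \frac{C\log^3L}L,
\]
where, with $\bar x=\bar x(t)$,
\[
H_\eps(t,a)=L\big[\bar b(\bar x+a/L)-\bar b(\bar x)\big]+B\big(L|\gamma(\bar x+a/L)-1|\big)\,v(\bar x+a/L).
\]
The functions $\bar b$, $v$ and $B(|\cdot|)$ are bounded and Lipschitz. So $H_\eps$ is $C$-Lipschitz in $a$, and $|H_\eps(t,0)|\le C$. Gronwall's inequality gives $\E\sup|\xi_\eps|\le C$, which is the first claim.

Let $H(t,a)$ denote the right side of \eqref{eq:xi} at $\xi=a$. We claim that $H_\eps\to H$ pointwise. If $\gamma(\bar x(t))\ne1$, this follows from the differentiability of $\bar b$ and the decay of $B$ at $+\infty$. If $\gamma(\bar x(t))=1$, put $r=\nabla\gamma(\bar x)\cdot a$. By \eqref{eq:bbar},
\[
H_\eps(t,a)\to Db_0(\bar x)a+\big((-r)_++B(|r|)\big)v(\bar x)=H(t,a).
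\]
In particular $H$ is measurable in $t$ and Lipschitz in $a$, so \eqref{eq:xi} has a unique solution. By Gronwall's inequality,
\[
\sup_{t\le T}|\xi_\eps-\xi|\le C\int_0^T|H_\eps(s,\xi(s))-H(s,\xi(s))|\,ds+CL\sup_{t\le T}|\mathcal E_\eps| .
\]
The integral is not random, and it tends to zero by dominated convergence.
\end{proof}

\subsection{Step 3}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
In this proof the constants may depend on $\bar x$. The solution of \eqref{eq:xi} is now $\xi\equiv0$. So by Theorem \ref{thm:avg}, the random variable $\Xi=L\sup_{t\le T}|x_\eps-\bar x|$ satisfies $\E\,\Xi\to0$.

Put $r(t)=L(\gamma(\bar x(t))-1)$. The function $\gamma\circ\bar x$ is $C^1$, with derivative $\Gamma_i\ne0$ at $t_i$. Hence
\begin{equation}\label{eq:trans}
\Leb\{t\le T:|r(t)|\le a\}\le Ca/L\qquad\text{for all }a>0.
\end{equation}
Also $L(\gamma(x_\eps(t))-1)=r(t)+O(\Xi)$. It follows that $W_\eps\le C(\log L+\E\,\Xi)/L$. Theorem \ref{thm:corr} then gives
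\[
L^2\,\E\sup_{t\le T}|\mathcal E_\eps|\le C\log^4L/L\to0 .
\]

Next, define
\[
I_\eps(t)=L\int_0^tB\big(L|\gamma(x_\eps)-1|\big)v(x_\eps)\,ds,\qquad\bar I_\eps(t)=L\int_0^tB(|r(s)|)\,v(\bar x(s))\,ds .
\]
For $a\ge0$ we have $B(a)+|B'(a)|\le Ce^{-a/2}$. So the two integrands differ by at most
\[
C\min(1,\Xi)\,e^{-(|r(s)|-C\Xi)_+/2}.
\]
By \eqref{eq:trans}, $\sup_t|I_\eps-\bar I_\eps|\le C\min(1,\Xi)(1+\Xi)\le C\Xi$, and $\bar I_\eps$ is uniformly bounded.

Near $t_i$ substitute $s=t_i+a/L$. Then $r(s)\to\Gamma_ia$, and $|r(s)|\ge c|a|$. By dominated convergence and $\int_0^\infty B=\pi^2/6$, for $t$ different from the $t_i$,
\[
\bar I_\eps(t)\to I(t):=\sum_{t_i<t}v(\bar x(t_i))\int_\R B(|\Gamma_ia|)\,da=\frac{\pi^2}3\sum_{t_i<t}\frac{v(\bar x(t_i))}{|\Gamma_i|}.
\]

Let $\zeta(t)$ be the limit claimed in the theorem. It satisfies $\zeta(t)=\int_0^tD\bar b(\bar x)\zeta\,ds+I(t)$. By Theorem \ref{thm:corr}, the process $\zeta_\eps=L^2(x_\eps-\bar x)$ satisfies
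\[
\zeta_\eps(t)=\int_0^tL^2\big[\bar b(\bar x+\zeta_\eps/L^2)-\bar b(\bar x)\big]ds+I_\eps(t)+L^2\mathcal E_\eps(t).
\]
Since $\bar b$ is Lipschitz,
\[
|\zeta_\eps(t)-\zeta(t)|\le C\int_0^t|\zeta_\eps-\zeta|\,ds+R_\eps(t),
\]
where
\[
R_\eps(t)=|\bar I_\eps(t)-I(t)|+C\Xi+L^2\sup_{s\le T}|\mathcal E_\eps(s)|+\int_0^T\Big|L^2\big[\bar b(\bar x+\zeta/L^2)-\bar b(\bar x)\big]-D\bar b(\bar x)\zeta\Big|\,ds .
\]
The last integral tends to zero by dominated convergence. So $\E R_\eps(t)$ is uniformly bounded, and it tends to zero for every $t$ other than the $t_i$. By Gronwall's inequality, for such $t$,
\[
\E|\zeta_\eps(t)-\zeta(t)|\le\E R_\eps(t)+C\int_0^T\E R_\eps(s)\,ds\longrightarrow0.\qedhere
\]
\end{proof}

\end{document}
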